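\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs,float}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand\ol[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the orthogonality of Foulkes characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Miller's orthogonality relations for the Foulkes characters of symmetric and full monomial groups are extended to all well-generated complex reflection groups. His type~A formula, which uses two independent random elements with the same distribution, is shown to hold for all irreducible finite Coxeter groups and all full monomial groups, and to have no conjugation-invariant analogue for $G_{25}$. The wreath products $H\wr S_n$ with $H\neq1$ are shown to have such relations for all $n$ if and only if $H$ is not perfect.
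\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
Let $G$ be a finite group generated by a set $R$ of $n$ reflections of an $n$-dimensional complex vector space $V$, with $V^G=0$. We call such a group \emph{well-generated}, whether or not it is irreducible. Define $\phi_0,\phi_1,\ldots,\phi_n$ by
\begin{equation}\label{def}
\sum_{i=0}^n\phi_iX^i=\sum_{j=0}^n\theta_jX^j(1-X)^{n-j},
\qquad
\theta_j=\sum_{\substack{J\subset R\\ |J|=n-j}}(1_{\langle J\rangle})^G.
\end{equation}
For finite Coxeter groups and Shephard groups with their standard generators, these are the \emph{Foulkes characters} of Miller \cite{M1}. They are sums of ribbon characters \cite{Solomon,M0}, they add up to the regular character, and for symmetric groups they go back to Foulkes \cite{Foulkes}. For any other pair $(G,R)$, \eqref{def} defines virtual characters, and we keep the same name for them.

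A random element $g$ of $G$ determines a form on class functions,
\begin{equation}\label{form}
[\vartheta,\psi]_g=\frac{1}{|G|}\sum_{K,L\in\Cl(G)}\vartheta(K)\ol{\psi(L)}\,\E|gK\cap L|.
\end{equation}
If $g=\tau^{-1}\sigma$, then the expectation here is $\E|\sigma K\cap\tau L|$. Miller proved that the Foulkes characters of a symmetric group are orthonormal for this form when $\sigma$ and $\tau$ are independent uniform long cycles \cite[Theorem~2.3]{M}. He proved the same for the full monomial groups $G(r,1,n)$, with $g$ drawn from a mixture of up to five distributions, each that of a product of two or four random elements from prescribed classes \cite[Theorem~3.11]{M}. The case of $G(r,1,n)$ was revisited by Zhao \cite{Zhao}, who names a better understanding of this inner product as a goal. As far as we know, no other reflection groups have been treated. This leaves two questions.
\begin{enumerate}[\it {Question} 1.\ ]
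\item\label{Q1} Does every well-generated group have a random element $g$ for which the $\phi_i$'s are orthonormal?
\item\label{Q2} Can one take $g=\tau^{-1}\sigma$, as in type A, with $\sigma$ and $\tau$ drawn independently from one conjugation-invariant distribution?
\end{enumerate}

In Section~\ref{Sect Coxeter} we answer both questions for all irreducible finite Coxeter groups with one formula. The $\phi_i$'s are orthonormal when $\sigma$ and $\tau$ are independent and each takes the value $x$ with probability
\begin{equation}\label{elliptic}
\frac{\det(1-x)}{|G|}.
\end{equation}
In type A this is the uniform distribution on long cycles. In type B it amounts to choosing a uniform permutation and then random signs that make every cycle negative. The result includes the groups of types $D_n$, $E_n$, $F_4$, and $H_4$, whose Foulkes characters are not functions of the fixed-space dimension \cite[Theorem~14]{M1}. The same distribution gives a theorem of Zagier \cite{Zagier} in all types.

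Our main result, Theorem~\ref{main} in Section~\ref{Sect Shephard}, is that the answer to Question~\ref{Q1} is always yes. In particular, this settles the question for all finite Coxeter groups, all Shephard groups, and all of their direct products. When the generators have order $2$, we may let $g$ equal $x$ with probability
\begin{equation}\label{Boccara}
\frac{n+1}{|G|}\,\re\int_0^1\det(1-t+tx)\,dt,
\end{equation}
which for $S_{n+1}$ is Boccara's formula \cite{Boccara} for the product of two long cycles. The difficulty in general is positivity: \eqref{Boccara} always gives a signed measure with the right property, but it takes negative values on $G_{32}$. We also show that the main result cannot be strengthened to a positive answer to Question~\ref{Q2}, because $G_{25}$ is a counterexample. We do not classify the groups for which Question~\ref{Q2} has a positive answer.

In Section~\ref{Sect wreath} we answer Question~\ref{Q2} positively for $G(r,1,n)$. The construction works for $H\wr S_n$ whenever the finite group $H$ is not perfect. This hypothesis is sharp: if $H\neq 1$ is perfect and $n$ is large, then no random element at all makes the $\phi_i$'s orthonormal.

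\section{Coxeter groups}\label{Sect Coxeter}
\subsection{The inner product}\label{general}
In this subsection $G$ is any finite group, and $\phi_0,\ldots,\phi_n$ are rational-valued virtual characters with $\langle\phi_i,1\rangle=\delta_{i0}$. We say that a random element has \emph{density} $f$ if it equals $x$ with probability $f(x)/|G|$. The first proposition is a form of \cite[Proposition~3.7]{M}.

\begin{proposition}\label{Fourier}
For any random element $g$ and class functions $\vartheta,\psi$,
\[
[\vartheta,\psi]_g=\frac1{|G|}\sum_{x\in G}\vartheta(x)\,\E\ol{\psi(gx)}
=\sum_{\chi\in\Irr(G)}\langle\vartheta,\chi\rangle\ol{\langle\psi,\chi\rangle}\,\frac{\E\ol{\chi(g)}}{\chi(1)}.
\]
\end{proposition}

\begin{proof}
The first equality holds because $|gK\cap L|$ counts the $x\in K$ with $gx\in L$. The second follows from the relation
\[
\frac1{|G|}\sum_{x\in G}\chi(x)\ol{\chi'(gx)}=\delta_{\chi\chi'}\frac{\ol{\chi(g)}}{\chi(1)},\qquad \chi,\chi'\in\Irr(G).\qedhere
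\]
\end{proof}

\begin{definition}
An irreducible character $\chi$ \emph{has level $k$} if
\[\langle\phi_i,\chi\rangle=\delta_{ik}\chi(1)\quad\text{for all $i$}.\]
An \emph{average of level $k$} is a convex combination of functions $\chi/\chi(1)$ with $\chi$ of level $k$. A \emph{level sequence} is a sequence $w=(w_0,\ldots,w_n)$ in which $w_0=1$ and each $w_k$ is a real-valued average of level $k$. We write
\[
f_w=\sum_{k=0}^n w_k,\qquad f_w^*=\sum_{k=0}^n(n-2k)w_k.
\]
\end{definition}

A character need not have a level. The trivial character has level $0$, and Galois conjugation preserves levels. In a level sequence we have $|w_k|\leq 1$ and $w_k(x^{-1})=w_k(x)$.

\begin{proposition}\label{mixture}
If $w$ is a level sequence with $f_w\geq0$, then $f_w$ is a density, and the $\phi_i$'s are orthonormal for a random element with this density.
\end{proposition}

\begin{proof}
The trivial character occurs only in $w_0$, so $\langle f_w,1\rangle=1$. Write $f_w=\sum a_\chi\chi/\chi(1)$. Then $\E\ol{\chi(g)}=a_\chi/\chi(1)$, and the $a_\chi$'s of each level add up to~$1$. Now use Proposition~\ref{Fourier}.
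\end{proof}

\begin{proposition}\label{pair}
Let $\sigma$ and $\tau$ be independent, each with density
\[p=\sum_{\chi\in\Irr(G)} b_\chi\chi.\]
The $\phi_i$'s are orthonormal for $g=\tau^{-1}\sigma$ provided that
\begin{enumerate}[\rm(i)]
\item every $\chi$ with $b_\chi\neq0$ has a level, and
\item for each $k$, the sum of $|b_\chi|^2$ over the $\chi$ of level $k$ equals $1$.
\end{enumerate}
If the $\phi_i$'s are characters that add up to the regular character, then these conditions are also necessary.
\end{proposition}

\begin{proof}
In a unitary representation affording $\chi$, the expected value of $\sigma$ is the scalar $\ol{b_\chi}/\chi(1)$, and that of $\tau^{-1}$ is $b_\chi/\chi(1)$. So $\E\chi(g)=|b_\chi|^2/\chi(1)$, and
\[
[\phi_i,\phi_j]_g=\sum_\chi|b_\chi|^2\,\frac{\langle\phi_i,\chi\rangle}{\chi(1)}\,\frac{\langle\phi_j,\chi\rangle}{\chi(1)}.
\]
This gives sufficiency. Under the last hypothesis, the numbers $\langle\phi_i,\chi\rangle/\chi(1)$ are non-negative and their sum over $i$ is $1$. So vanishing for $i\neq j$ forces (i), and then the case $i=j$ is (ii).
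\end{proof}

\subsection{Exterior powers}
Now let $G$ be well-generated, with $\phi_i$ as in \eqref{def}. We fix an invariant Hermitian inner product on $V$. Since
\[X^k=\sum_j\binom{n-k}{j-k}X^j(1-X)^{n-j},\]
an irreducible character $\chi$ has level $k$ if and only if
\begin{equation}\label{criterion}
\langle\theta_j,\chi\rangle=\binom{n-k}{j-k}\chi(1)\quad\text{for $0\leq j\leq n$}.
\end{equation}
In particular $\langle\phi_i,1\rangle=\delta_{i0}$, so \S\ref{general} applies.

Every reflection of $G$ lies in one of its irreducible factors, and a factor of rank $m$ cannot be generated by fewer than $m$ reflections. So $R$ splits into generating sets of the right sizes for the factors, and the polynomial $\sum\phi_iX^i$ of $G$ is the product of those of the factors. Hence \emph{levels add under outer tensor products}.

Let $\epsilon_k$ be the character of $\bigwedge^kV$. A theorem of Steinberg says that if $G$ is irreducible, then $\epsilon_0,\ldots,\epsilon_n$ are irreducible and distinct; see \cite[Theorem~1.2]{Hu} for a version that covers complex reflections. The following consequence is well known for Coxeter groups \cite{Solomon}.

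\begin{proposition}\label{exterior}
If $G$ is irreducible, then $\epsilon_k$ has level $k$. In general, $\epsilon_k/\binom nk$ is an average of level $k$.
\end{proposition}

\begin{proof}
The reflecting hyperplanes of the elements of $R$ intersect in $0$, so $V$ has a basis $(v_s)_{s\in R}$ in which the hyperplane $V^s$ is spanned by the $v_{s'}$ with $s'\neq s$. The fixed space of $s$ on $\bigwedge^kV$ is $\bigwedge^k(V^s)$. So the fixed space of $\langle J\rangle$ on $\bigwedge^kV$ has dimension $\binom{n-|J|}{k}$, and
\[
\langle\theta_j,\epsilon_k\rangle=\binom nj\binom jk=\binom{n-k}{j-k}\binom nk.
\]
This is \eqref{criterion}. If $G$ is reducible, then $\bigwedge^kV$ is a sum of outer tensor products of exterior powers for the factors, with degrees adding up to $k$.
\end{proof}

\subsection{Orthogonality relations}
The weight $\det(1-x)$ in the next theorem is the one that defines the elliptic pairing on characters of a Weyl group; see \cite{Reeder}.

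\begin{theorem}\label{Coxeter}
Let $G$ be an irreducible finite Coxeter group. Then \eqref{elliptic} is a probability distribution, and if $\sigma$ and $\tau$ are drawn independently from it, then
\[
\frac1{|G|}\sum_{K,L\in\Cl(G)}\phi_i(K)\phi_j(L)\,\E|\sigma K\cap\tau L|=\delta_{ij}.
\]
\end{theorem}

\begin{proof}
The eigenvalues of $x\in G$ are $\pm1$ or come in conjugate pairs, so $\det(1-x)\geq0$. Also
\[\det(1-x)=\sum_{k=0}^n(-1)^k\epsilon_k(x),\]
which has mean $1$. Now apply Propositions~\ref{pair} and~\ref{exterior}.
\end{proof}

For $S_{n+1}$, the weight is $n+1$ on long cycles and $0$ elsewhere. For a signed permutation of $n$ letters with $c$ cycles, it is $2^c$ if all cycles are negative and $0$ otherwise. A permutation with $c$ cycles has $2^{n-c}$ signings of the first kind, which gives the description of type B in the introduction.

\subsection{Zagier's theorem in all types}
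Miller \cite[\S2.5]{M} showed that the type~A case of the following identity is equivalent to Zagier's formula \cite{Zagier} for the number of cycles of a permutation multiplied by a random long cycle.

\begin{theorem}
Let $G$ be an irreducible finite Coxeter group, and let $\sigma$ be drawn from \eqref{elliptic}. Then, for every $x\in G$,
\[\sum_{i=0}^n\E\phi_i(x\sigma)X^i=\det(1-Xx).\]
\end{theorem}

\begin{proof}
For irreducible $\chi$ we have $\E\chi(x\sigma)=\chi(x)\E\chi(\sigma)/\chi(1)$. The expectation $\E\chi(\sigma)$ is $(-1)^k$ for $\chi=\epsilon_k$ and $0$ for all other $\chi$. So $\E\phi_i(x\sigma)=(-1)^i\epsilon_i(x)$ by Proposition~\ref{exterior}.
\end{proof}

\section{Shephard groups and the other well-generated groups}\label{Sect Shephard}
We will construct, for every well-generated group, a level sequence $w$ with $f_w\geq0$. In order to pass to direct products we also need $f_w^*\geq0$ for certain irreducible groups. Names and standard facts about reflection groups are as in \cite{LT}, and $\omega=e^{2\pi i/3}$.

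\subsection{An inequality for unitary matrices}
For an $n$-by-$n$ matrix $x$, let $e_k(x)$ be the $k$-th elementary symmetric function of its eigenvalues, and let
\begin{equation}\label{F}
F(x)=\sum_{k=0}^n\frac{e_k(x)}{\binom nk}=(n+1)\int_0^1\det(1-t+tx)\,dt.
\end{equation}
If $x$ is unitary, then
\begin{equation}\label{duality}
e_{n-k}(x)=\det(x)\,\ol{e_k(x)}.
\end{equation}
The range of each $e_k$ on $\mathrm{SU}(n)$ was studied in \cite{CS}. For $F$ we use the standard device of moving two variables at a time.

\begin{proposition}\label{SU}
If $x\in\mathrm{SU}(n)$, then $F(x)$ is real and $F(x)\geq1$.
\end{proposition}

\begin{proof}
$F(x)$ is real by \eqref{duality}. Among the $x\in \mathrm{SU}(n)$ that minimize $F$, choose one with as many eigenvalues equal to $1$ as possible. Suppose that it has two distinct eigenvalues different from $1$, and write them as $\mu e^{i\alpha}$ and $\mu e^{-i\alpha}$, so $|\cos\alpha|<1$. As $\alpha$ varies, with $\mu$ and the other eigenvalues fixed, the determinant stays $1$ and $F$ has the form $A+B\cos\alpha$ with $A$ and $B$ real. Minimality forces $B=0$. But then we can move $\alpha$ until $\mu e^{i\alpha}=1$, contrary to the choice of $x$.

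So either $x=1$ and $F(x)=n+1$, or else $x$ has just one eigenvalue $\lambda\neq1$. If $m$ is its multiplicity, then $\lambda^m=1$ and
\[
F(x)=(n+1)\int_0^1(1-t+t\lambda)^m\,dt=\frac{n+1}{m+1}\cdot\frac{\lambda^{m+1}-1}{\lambda-1}=\frac{n+1}{m+1}\geq1.\qedhere
\]
\end{proof}

\subsection{Four cases}
Call a level sequence $w$ \emph{positive} if $f_w\geq0$ and $f_w^*\geq0$. By Proposition~\ref{exterior}, every well-generated group has the level sequence
\begin{equation}\label{standard}
w_k=\frac{\re\epsilon_k}{\binom nk},\qquad 0\leq k\leq n.
\end{equation}

\subsubsection{Generators of order $2$}
\begin{proposition}\label{order two}
Let $w$ be given by \eqref{standard}. Then $f_w(x)\geq0$ and $f_w^*(x)\geq0$ whenever $\det x=\pm1$. In particular, $w$ is positive if the elements of $R$ have order $2$.
\end{proposition}

\begin{proof}
By \eqref{duality}, $w_{n-k}(x)=\det(x)w_k(x)$. If $\det x=1$, then $f_w^*(x)=0$ and $f_w(x)=F(x)\geq1$. If $\det x=-1$, then $f_w(x)=0$, and the matrix $y=x\oplus(-1)$ belongs to $\mathrm{SU}(n+1)$. Since $e_k(y)=e_k(x)-e_{k-1}(x)$,
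\[
F(y)=\sum_{k=0}^ne_k(x)\left(\frac1{\binom{n+1}{k}}-\frac1{\binom{n+1}{k+1}}\right)
=\frac1{n+1}\sum_{k=0}^n(n-2k)\frac{e_k(x)}{\binom nk}.
\]
So $f_w^*(x)=(n+1)F(y)>0$.
\end{proof}

\subsubsection{Rank at most $2$}
\begin{proposition}\label{rank two}
If $n\leq2$, then $G$ has a positive level sequence.
\end{proposition}

\begin{proof}
For $n=1$, the sequence \eqref{standard} has $f_w=1+w_1$ and $f_w^*=1-w_1$. For $n=2$, let $w_k$ be the mean of the conjugates of $\epsilon_k/\binom2k$ under the Galois group $\Gamma$ of the $|G|$-th cyclotomic field. Then $f_w^*=2-2w_2\geq0$.

If $|\lambda|=|\mu|=1$ and $y=|1+\lambda\mu|$, then $1+\re\lambda\mu=y^2/2$ and
\[|\re(\lambda+\mu)|=|\re(\lambda+\ol\mu)|\leq y.\]
Applying this to the Galois conjugates of the eigenvalues of $x$ gives
\[
f_w(x)\geq\frac1{2|\Gamma|}\sum_{\gamma\in\Gamma}(y_\gamma^2-y_\gamma),\qquad y_\gamma=|1+\gamma(\det x)|.
\]
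Either all $y_\gamma$ vanish, or their product is a positive integer. In the second case their mean $M$ is at least $1$, and the mean of their squares is at least $M^2\geq M$. Hence $f_w(x)\geq0$.
\end{proof}

\subsubsection{The group $G_{32}$}
This group has rank $4$, its reflections have order $3$, and it is the direct product of the scalar group $\langle\omega\rangle$ and its subgroup $S\cong\mathrm{Sp}_4(3)$ of elements with determinant $1$. On $S$, the character $\epsilon_1$ is one of the two irreducible characters of degree $4$, and $\epsilon_2$ is the irreducible character of degree $6$. For $h\in S$ write $a=\epsilon_1(h)$ and $b=\epsilon_2(h)$. The character table of $2.U_4(2)$ in \cite[p.~27]{Atlas} shows that one of the following holds:
\begin{enumerate}[\rm(A)]
\item $h=\pm1$, so $a=\pm4$ and $b=6$;
\item $a=(\pm1\pm3\sqrt{-3})/2$ and $b=-3$;
\item $|a|\leq2$ and $-2\leq b\leq3$.
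\end{enumerate}
The sequence \eqref{standard} has $f_w(-\omega)=-1/2$, so it has to be modified.

\begin{proposition}\label{G32}
$G_{32}$ has a positive level sequence.
\end{proposition}

\begin{proof}
The character $\epsilon_2\epsilon_4$ is irreducible of degree $6$, and it is real because its value at $\omega^jh$ is $b$. In the representation affording it, a reflection has only the eigenvalues $\omega$ and $\omega^2$. So $\epsilon_2\epsilon_4$ has level $4$ by \eqref{criterion}. Take $w_0,\ldots,w_3$ from \eqref{standard}, and let
\[w_4=\frac23\re\epsilon_4+\frac13\cdot\frac{\epsilon_2\epsilon_4}{6}.\]
Since $w_k(x^{-1})=w_k(x)$, it is enough to consider $h$ and $\omega h$ with $h\in S$. The values of $\epsilon_1,\ldots,\epsilon_4$ are $a,b,\ol a,1$ at $h$ and $\omega a,\omega^2b,\ol a,\omega$ at $\omega h$. Hence
\[
f_w(h)=\frac53+\frac{\re a}2+\frac{2b}9,\qquad
f_w(\omega h)=\frac23-\frac{\re(\omega^2a)}4-\frac b{36},
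\]
and we have the lower bounds in Table~\ref{table}.
\begin{table}[H]
\centering
\begin{tabular}{cccc}
\toprule
 & (A) & (B) & (C)\\
\midrule
$f_w(h)$ & $1$ & $3/4$ & $2/9$\\
$f_w(\omega h)$ & $0$ & $(3-\sqrt7)/4$ & $1/12$\\
\bottomrule
\end{tabular}
\caption{Lower bounds for $f_w$ on $G_{32}$.}\label{table}
\end{table}
Finally, $f_w^*=4+2(w_1-w_3)-4w_4$. This is non-negative at $h$ because $w_1(h)=w_3(h)$, and at $\omega h$ because $w_4(\omega h)=(b-6)/18\leq0$.
\end{proof}

\subsubsection{The group $G_{25}$}
This group has rank $3$, and $x\mapsto x\oplus1$ embeds it in $G_{32}$ as a parabolic subgroup.

\begin{proposition}\label{G25}
For $G_{25}$, the sequence \eqref{standard} is positive.
\end{proposition}

\begin{proof}
By Proposition~\ref{order two} and inversion, we may assume $\det x=\omega$. Then $f_w^*(x)=9/2+w_1(x)-w_2(x)>0$. Writing $t=\epsilon_1(x)$, we have $\epsilon_2(x)=\omega\ol t$, and so
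\[f_w(x)=\frac12-\frac13\re(\omega t).\]
Now $x\oplus1=\omega h$ for some $h\in S$, and $h\neq\pm1$ because $\omega h$ has the eigenvalue~$1$. By (B) and (C),
\[3\geq b=\omega\, e_2(x\oplus1)=\omega(t+\omega\ol t)=2\re(\omega t).\]
Hence $f_w(x)\geq0$.
\end{proof}

\subsection{Orthogonality relations}
We first deal with direct products.

\begin{proposition}\label{product}
Let $G$ and $G'$ be well-generated. If $G$ has a level sequence $w$ with $f_w\geq0$, and $G'$ has a positive level sequence $v$, then $G\times G'$ has a level sequence $u$ with $f_u\geq0$.
\end{proposition}

\begin{proof}
Let $n$ and $m$ be the ranks of $G$ and $G'$, and regard the $w_k$ and $v_l$ as functions on $G\times G'$. Since levels add,
\[
(v_0,\ldots,v_{a-1},\ v_aw_0,\ldots,v_aw_n,\ v_{a+1}w_n,\ldots,v_mw_n)
\]
is a level sequence for each $0\leq a\leq m$. Let $u$ be the mean of these $m+1$ sequences. Then
\begin{align*}
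(m+1)f_u&=f_vf_w+\sum_{l=0}^m(m-l)v_l+w_n\sum_{l=0}^m lv_l\\
&=f_vf_w+\frac m2(1+w_n)f_v+\frac12(1-w_n)f_v^*,
\end{align*}
and each of the last three terms is non-negative.
\end{proof}

\begin{theorem}\label{main}
Every well-generated group $G$ has a random element $g$, with a distribution invariant under conjugation and inversion, such that
\[[\phi_i,\phi_j]_g=\delta_{ij},\qquad 0\leq i,j\leq n.\]
If the elements of $R$ have order $2$, then the distribution can be taken to be \eqref{Boccara}.
\end{theorem}

\begin{proof}
The last statement follows from Propositions~\ref{mixture} and~\ref{order two} and \eqref{F}. In general, by Proposition~\ref{mixture}, we need a level sequence $w$ with $f_w\geq0$.

By the Shephard--Todd classification, an irreducible well-generated group is covered by one of Propositions~\ref{order two}--\ref{G25} unless it is $G_{26}$ or $G(r,1,m)$ with $r,m\geq3$. For these groups we have surjections
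\[
G(r,1,m)\to S_m\times G(r,1,1),\qquad G_{26}\to S_2\times G_4.
\]
The first sends a monomial matrix to its permutation and the product of its nonzero entries. The second comes from the presentation $2[4]3[3]3$ of $G_{26}$, by making the first two generators commute. The targets are reflection groups of ranks $m$ and $3$. Both maps send reflections to reflections, because in each of the two groups every reflection is conjugate to a power of a standard generator.

So there is a surjection from $G$ onto a reflection group $\ol G$ of rank $n$ that sends reflections to reflections, where every irreducible factor of $\ol G$ is covered by Propositions~\ref{order two}--\ref{G25}. The image $\ol R$ of $R$ generates $\ol G$, so it has $n$ elements. By Proposition~\ref{product} and induction on the number of factors, $(\ol G,\ol R)$ has a level sequence $w$ with $f_w\geq0$. On a representation inflated from $\ol G$, a subset of $R$ has the same fixed space as its image in $\ol R$. So inflation preserves levels by \eqref{criterion}, and $w$ inflates to the required sequence for $G$.
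\end{proof}

The distribution constructed in this proof does not depend on the choice of $R$. As in \cite{M}, orthogonality gives a construction of the $\phi_i$'s.

\begin{theorem}
For $g$ as in Theorem~\ref{main}, the form \eqref{form} is an inner product on the span of the permutation characters $\theta_0,\ldots,\theta_n$, and Gram--Schmidt orthonormalization turns them into $\phi_0,\ldots,\phi_n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and the fact that \eqref{def} is a unitriangular change of basis.
\end{proof}

\subsection{A negative answer to Question~\ref{Q2}}
\begin{theorem}
Let $G=G_{25}$, with its standard generators. There is no conjugation-invariant distribution on $G$ such that the $\phi_i$'s are orthonormal for $\tau^{-1}\sigma$, with $\sigma$ and $\tau$ drawn from it independently.
\end{theorem}

\begin{proof}
We first find the characters that can have a level. The generators $s_1,s_2,s_3$ are conjugate, they have eigenvalues $\omega,1,1$, and $s_1$ commutes with~$s_3$. Identifying $s_1$ with $s_3$ maps $G$ onto $G_4\cong\mathrm{SL}_2(3)$. The kernel is extraspecial of order $27$, contains the scalar $\omega$, and is irreducible on $V$, and its eight nontrivial linear characters are conjugate under $G$. The seven irreducible characters $\psi_T$ of $G_4$ are indexed by the nonempty sets $T\subset\{0,1,2\}$, with $s_1$ having the simple eigenvalues $\omega^t$, $t\in T$. By Clifford theory, the irreducible characters of $G$ are
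\[
\psi_T,\qquad \epsilon_1\psi_T,\qquad \ol{\epsilon_1\psi_T},\qquad (\epsilon_1\ol{\epsilon_1}-1)\det\nolimits^j\quad(j=0,1,2).
\]

Suppose that $\chi$ has level $k$, and let $m$ be the dimension of the fixed space of $s_1$ in the corresponding representation. By \eqref{criterion},
\[3m=(3-k)\chi(1),\]
and $k\leq1$ if $s_1$ and $s_3$ have a common nonzero fixed vector. The first condition excludes the characters of degree $8$, for which $m$ is $4$ or $2$, and it excludes $\epsilon_1\psi_{\{1,2\}}$, for which $m=1$. If $0\in T$, then there is a common fixed vector for both $\psi_T$ and $\epsilon_1\psi_T$, so $3m\geq2\chi(1)$. Here $m=1$ for $\psi_T$ and $m\leq3$ for $\epsilon_1\psi_T$, so $T=\{0\}$. Up to complex conjugation, this leaves
\[
1,\qquad\epsilon_1,\qquad\epsilon_1\det\nolimits^2,\qquad\epsilon_1\det,\qquad\det,\qquad\alpha=\psi_{\{1,2\}},
\]
with levels $0,1,2,3,3,3$. The character $\alpha$ is real.

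Now suppose that $p$ is the density of a distribution as in the statement. By Proposition~\ref{pair},
\[p=u+d\alpha+2\re(v\epsilon_1),\]
where $d$ is a real number, $u$ is a real function of $\det$, and $v$ is a complex function of $\det$. In the usual norm on class functions, condition (ii) gives $\|u\|^2+d^2+2\|v\|^2=4$, and levels $1$ and $2$ contribute $2$ to $2\|v\|^2$. So
\begin{equation}\label{norms}
\|u\|^2+d^2\leq2\leq2\|v\|^2.
\end{equation}
Multiplying $x$ by $\omega$ does not change $u$, $v$, or $\alpha$. So the inequalities $p(\omega^jx)\geq0$ for $j=0,1,2$ imply
\[|v(x)\epsilon_1(x)|\leq u(x)+d\alpha(x).\]
We apply this to $s_1^j$ and $s_1^jz$, where $z=(s_1s_2)^3$ is the central involution of $\langle s_1,s_2\rangle$. The eigenvalues of $s_1^jz$ are $-\omega^j,-1,1$, and $\alpha(s_1^jz)=-\alpha(s_1^j)$. Writing $u_j$ and $v_j$ for the values of $u$ and $v$ where $\det=\omega^j$, we get
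\begin{align*}
3|v_0|&\leq u_0+2d, & |v_0|&\leq u_0-2d,\\
\sqrt3\,|v_j|&\leq u_j-d, & |v_j|&\leq u_j+d\qquad(j=1,2).
\end{align*}
Hence $2|v_0|\leq u_0$, and $2|v_j|^2\leq u_j^2+d^2$ for $j=1,2$. So $2\|v\|^2\leq\|u\|^2+\frac23d^2$, and \eqref{norms} forces $d=0$. But then $3|v_j|^2\leq u_j^2$ for all $j$, which contradicts \eqref{norms}.
\end{proof}

\section{Full monomial groups and the other wreath products}\label{Sect wreath}
Fix a finite group $H$ of order $r>1$, and let $G_n=H\wr S_n$, viewed as the group of monomial matrices with entries in $H$. For $x\in G_n$, let $\pi(x)$ be the underlying permutation, let $c(x)$ be its number of cycles, and let $\ell(x)$ be the number of cycles whose cycle product is $1$. Define
\begin{equation}\label{closed}
\phi_i=\sum_{j=0}^i(-1)^{i-j}\binom{n+1}{i-j}(rj+1)^\ell,\qquad0\leq i\leq n.
\end{equation}
For cyclic $H$, these are the Foulkes characters of $G(r,1,n)$ \cite{M1}. In general they are virtual characters, since $(rj+1)^\ell$ is afforded by the $n$-th tensor power of the module $\mathbb C\oplus\mathbb C[H]^{\oplus j}$. Inverting \eqref{closed} gives
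\begin{equation}\label{inverse}
(ry+1)^\ell=\sum_{k=0}^n\binom{y+n-k}{n}\phi_k
\end{equation}
for $y=0,1,\ldots,n$, and hence for all $y$, as both sides are polynomials of degree at most $n$.

\subsection{Hook characters}
Let $H'$ be the commutator subgroup of $H$, and let $z(x)\in H/H'$ be the product of the nonzero entries of $x$. For a linear character $\varphi$ of $H$ and $0\leq k\leq n-1$, define
\[\eta_{\varphi,k}(x)=\varphi(z(x))\,\chi_{(n-k,1^k)}(\pi(x)).\]
These are distinct irreducible characters of $G_n$. For cyclic $H$, the next result is \cite[Proposition~3.3]{M}.

\begin{proposition}\label{hooks}
$\eta_{\varphi,k}$ has level $k$ if $\varphi=1$, and level $k+1$ otherwise.
\end{proposition}

\begin{proof}
Let $e=1$ if $\varphi=1$, and $e=0$ otherwise. For a uniform $x$ with a given permutation, the cycle products are independent and uniform in $H$. So each cycle contributes a factor $y+e$ to the mean of $(ry+1)^{\ell(x)}\ol{\varphi(z(x))}$. By the hook-content formula,
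\[
\langle(ry+1)^\ell,\eta_{\varphi,k}\rangle
=\langle(y+e)^c,\chi_{(n-k,1^k)}\rangle_{S_n}
=\binom{n-1}k\binom{y+e+n-1-k}{n}.
\]
Compare this with \eqref{inverse}, in which the $n+1$ binomial coefficients are linearly independent polynomials in $y$.
\end{proof}

In particular $\langle\phi_i,1\rangle=\delta_{i0}$, so \S\ref{general} applies.

\subsection{Orthogonality relations}
Let $a=|H/H'|$. Let $C$ be the set of $x\in G_n$ such that $\pi(x)$ is an $n$-cycle and $z(x)=1$, and let
\[
u(x)=(-1)^{n-1}\sgn(\pi(x))\cdot\begin{cases}a-1&\text{if $z(x)=1$,}\\-1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{wreath}
If $H$ is not perfect, then for every $n\geq1$ the class function
\[
p=n\sqrt a\,\mathbf 1_C+1-\frac1{\sqrt a}+\left(\frac1{\sqrt{a-1}}-\frac1{\sqrt a}\right)u
\]
is a density on $G_n$. If $\sigma$ and $\tau$ are independent with density $p$, then the $\phi_i$'s are orthonormal for $\tau^{-1}\sigma$.
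\end{theorem}

\begin{proof}
The differences $m^{-1/2}-(m+1)^{-1/2}$ decrease with $m$. Summing them over $1\leq m\leq a-1$ gives
\[(a-1)\left(\frac1{\sqrt{a-1}}-\frac1{\sqrt a}\right)\leq1-\frac1{\sqrt a}.\]
Since $|u|\leq a-1$, it follows that $p\geq0$. By the Murnaghan--Nakayama rule and column orthogonality in $S_n$ and $H/H'$,
\[
na\,\mathbf 1_C=\sum_\varphi\sum_{k=0}^{n-1}(-1)^k\eta_{\varphi,k},\qquad
u=(-1)^{n-1}\sum_{\varphi\neq1}\eta_{\varphi,n-1}.
\]
So, by Proposition~\ref{hooks}, $p$ is a combination of the following characters: the trivial character, with coefficient $1$; for each $0<k<n$, exactly $a$ characters of level $k$, with coefficients $\pm a^{-1/2}$; and $a-1$ characters of level $n$, with coefficients $\pm(a-1)^{-1/2}$. Now apply Proposition~\ref{pair}.
\end{proof}

Taking $H$ cyclic answers Question~\ref{Q2} for all of the groups $G(r,1,n)$.

\subsection{Perfect groups}
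We finish by showing that the hypothesis on $H$ cannot be removed, even if the distribution of $g$ is arbitrary.

\begin{theorem}
If $H\neq1$ is perfect and $n$ is sufficiently large, then there is no random element of $G_n$ for which the $\phi_i$'s are orthonormal.
\end{theorem}

\begin{proof}
Suppose that $g$ is such an element, and let $B$ be the event that $\pi(g)$ has at least $n/2$ fixed points. We bound $\Prob(B)$ from below and from above.

Taking $y=-1$ in \eqref{inverse} gives $\phi_n=(-1)^n(1-r)^\ell$. This is the character of $U^{\otimes n}$ twisted by the sign of $\pi$, where $\mathbb C[H]=\mathbb C\oplus U$. So each irreducible constituent $\chi$ of $\phi_n$ lies over a character $\varphi_1\otimes\cdots\otimes\varphi_n$ of $H^n$ with all $\varphi_i$ irreducible and nontrivial. As $H$ is perfect, $\varphi_i(1)\geq2$. By the description of the characters of a wreath product \cite[Ch.~I, App.~B]{Macdonald}, $\chi$ is induced from a character of the inertia group of the form
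\[x\mapsto\psi(\pi(x))\prod_\gamma\varphi_\gamma(x_\gamma).\]
Here $\psi$ is a character of a Young subgroup, $\gamma$ runs over the cycles of $\pi(x)$, $x_\gamma$ is the cycle product, and $\varphi_\gamma$ is the common value of $\varphi_i$ for $i\in\gamma$. The degree of this character is $\psi(1)\prod_\gamma\varphi_\gamma(1)^{|\gamma|}$. The formula for induced characters therefore gives
\[|\chi(x)|\leq2^{c(x)-n}\chi(1),\qquad x\in G_n.\]
Taking $y=r-2$ in \eqref{inverse} gives
\[\langle\phi_n,\phi_n\rangle=\langle(r-1)^{2\ell},1\rangle=\binom{n+r-2}{n}.\]
Outside $B$ we have $c(g)\leq3n/4$. So, by Proposition~\ref{Fourier},
\begin{equation}\label{lower}
1=[\phi_n,\phi_n]_g\leq\binom{n+r-2}{n}\left(\Prob(B)+2^{-n/4}\right).
\end{equation}

For the upper bound, let $\vartheta=(rn+1)^\ell$, which takes positive values. By \eqref{inverse} and orthonormality,
\[[\vartheta,\vartheta]_g=\sum_{k=0}^n\binom{2n-k}{n}^2\leq(n+1)16^n.\]
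Let $q=\lfloor n/(2r^2)\rfloor$. For any value of $g$ in $B$, there is a set $I$ of $qr$ fixed points of $\pi(g)$ at which $g$ has one and the same diagonal entry $h$. Let $x$ be uniform in $G_n$. The probability that $\pi(x)$ permutes $I$ in $q$ cycles of length $r$, with all of the corresponding entries of $x$ equal to $1$, is
\[\binom n{qr}^{-1}\frac1{r^qq!}\cdot\frac1{r^{qr}}\geq(2r)^{-n}n^{-q}.\]
When this happens, both $\ell(x)$ and $\ell(gx)$ are at least $q$, because $h^r=1$. So $\vartheta(x)\vartheta(gx)\geq n^{2q}$, and Proposition~\ref{Fourier} gives $[\vartheta,\vartheta]_g\geq\Prob(B)(2r)^{-n}n^q$. Hence
\[\Prob(B)\leq(n+1)(32r)^nn^{-q}.\]
This decays faster than any exponential in $n$, while the binomial coefficient in \eqref{lower} is a polynomial in $n$. So \eqref{lower} fails for large $n$.
\end{proof}

\end{document}
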